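# A short proof of the approximate stabilization of a quantum particle in a 1D infinite square potential well

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged particle is confined to an interval and driven by a spatially uniform electric field. Beauchard and Mirrahimi proved that its ground state in a small static field $\sigma$ can be approximately stabilized by feedback, almost globally. We give a short, self-contained proof that uses no non-resonance property of the spectrum, no analytic perturbation theory and no implicit function. The proof applies to every real $\sigma$, and the feedback law is always explicit.

**Key words.** bilinear Schrödinger equation, quantum control, Lyapunov feedback, invariance principle

**AMS subject classifications.** 93C20, 35Q40, 93D15

## 1. Introduction

### 1.1. Main result

Let $I=(-1/2,1/2)$. In a uniform electric field of real amplitude $u(t)$, the wave function of a particle confined to $I$ obeys

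$$
i\partial_t\Psi=-\tfrac12\partial_x^2\Psi-u(t)x\Psi,\qquad \Psi(t,\pm\tfrac12)=0,\qquad \Psi(0)=\Psi_0. \tag{1}
$$

We write $\langle f,g\rangle=\int_I f\bar g$ and $\|\cdot\|$ for the product and the norm of $L^2=L^2(I,\mathbb C)$. The unit sphere of $L^2$ is $\mathbb S$, and $D=(H^2\cap H^1_0)(I,\mathbb C)$. A *strong solution* of (1) is a solution in $C^0(\mathbb R_+,D)\cap C^1(\mathbb R_+,L^2)$. The following standard fact is proved in the Appendix.

**Proposition 1.** *Let $U:L^2\to\mathbb R$ be Lipschitz on bounded sets, and let $\Psi_0\in\mathbb S\cap D$. Then (1) with $u(t)=U(\Psi(t))$ has a unique strong solution, and this solution stays in $\mathbb S$.*

For $\sigma\in\mathbb R$, let $A_\sigma=-\frac12\frac{d^2}{dx^2}-\sigma x$, with domain $D$. This regular Sturm–Liouville operator has simple eigenvalues $\lambda_{1,\sigma}<\lambda_{2,\sigma}<\cdots$ and an orthonormal basis of real eigenfunctions $\phi_{k,\sigma}\in C^\infty(\bar I)$. Since $|x|\le 1/2$, the min–max principle gives

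$$
|\lambda_{k,\sigma}-\lambda_{k,0}|\le |\sigma|/2,\qquad\text{where }\lambda_{k,0}=k^2\pi^2/2. \tag{2}
$$

We set

$$
\mathcal C_{k,\sigma}=\{e^{i\theta}\phi_{k,\sigma}:\theta\in\mathbb R\},\qquad
\|\psi\|_{H^s_{(\sigma)}}^2=\sum_{k\ge1}|\lambda_{k,\sigma}|^s\,|\langle\psi,\phi_{k,\sigma}\rangle|^2 .
$$

**Theorem 2.** *Let $\sigma\in\mathbb R$, $\Gamma>0$, $s>0$, $\epsilon>0$ and $\gamma\in(0,1)$. There is a feedback law $v:L^2\to\mathbb R$, depending only on these parameters, with the following property. For every $\Psi_0\in\mathbb S\cap D$ such that*

$$
\|\Psi_0\|_{H^s_{(\sigma)}}\le\Gamma\qquad\text{and}\qquad|\langle\Psi_0,\phi_{1,\sigma}\rangle|>\gamma, \tag{3}
$$

*system (1) with $u=\sigma+v(\Psi)$ has a unique strong solution, and*

$$
\limsup_{t\to+\infty}\ \operatorname{dist}_{L^2}(\Psi(t),\mathcal C_{1,\sigma})\le\epsilon .
$$

The main theorem of Beauchard and Mirrahimi [5] is this statement for $|\sigma|<\sigma^{**}(\Gamma,s)$. Theorem 2 shows that no such threshold is needed.

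### 1.2. A brief bibliography

Lyapunov feedback for finite-dimensional Schrödinger equations is studied in [9, 11], and degenerate cases are treated in [4] with implicit Lyapunov functions. Building on [10], Beauchard and Mirrahimi [5] introduced for (1) the Lyapunov function and the feedback law that we use in Section 2.

Their proof, in its arXiv version, has four main ingredients.

1. A non-resonance property of the differences $\lambda_{k,\sigma}-\lambda_{j,\sigma}$ for small $\sigma\ne0$. It comes from analytic perturbation theory, an exact summation of the second-order terms and an irrationality argument. It is then combined with Ingham's inequality.
2. The non-vanishing of $\langle x\phi_{1,\sigma},\phi_{k,\sigma}\rangle$ for small $\sigma\neq0$, quoted from [3].
3. The continuity of the closed-loop flow in $H^{-1}$.
4. For $\sigma=0$, an implicitly defined field $\sigma(\Psi)$, which requires a second well-posedness and convergence analysis.

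Nersesyan [13] observed that time averaging can replace Ingham's inequality, and we follow him. Weak $H^2$ stabilization results for general potentials are proved in [13, 6, 12]. These works take non-resonance and coupling conditions as hypotheses. They therefore do not dispense with the first two ingredients, and their hypotheses fail for (1) at $\sigma=0$.

The use of weak limit points in bilinear stabilization goes back to Ball and Slemrod [2]. We pass to the limit by using the square integrability of the feedback, as in [6], and by comparing with the free flow through Duhamel's formula, as in Ouzahra's direct proof [14] of the Ball–Slemrod theorem.

Identity (11) below is a two-wall version of relations known for the quantum bouncer; see [8] and [1, Appendix B]. Adding a constant control to remove a degeneracy is a familiar device in approximate controllability [7].

What this note adds is Proposition 6, which makes non-resonance unnecessary, the use of (11) to obtain all the couplings for every $\sigma\ne0$, and the reduction of the case $\sigma=0$ to the case $\sigma\neq0$.

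### 1.3. Heuristic of the proof

The feedback increases a weighted sum of the populations of the first $N$ levels. As a result, it vanishes along the free evolution of any weak limit point $\xi$ of the trajectory. We must show that $\xi$ occupies only the ground level.

It is not necessary to separate all the transition frequencies. One isolated frequency is enough for a contradiction, and it may depend on $\xi$. If $\xi$ occupies an excited level, then it occupies one, say $K$, that is followed by a long unoccupied range of energies, because the spectral gaps tend to infinity. No other transition seen by the feedback can then cancel the transition between levels $1$ and $K$.

It remains to know that these two levels are coupled. When $\sigma\ne0$, every eigenstate presses harder on the wall toward which the field pushes it. This asymmetry alone forces all the couplings to be nonzero.

For $\sigma=0$, an error $\epsilon$ is allowed, so it suffices to stabilize the ground state of a small fixed field $\tau\neq0$.

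### 1.4. Structure of the article

Section 2 proves Theorem 2 for $\sigma\ne0$, and Section 3 deduces the case $\sigma=0$. The Appendix contains the proof of Proposition 1. No result of the papers cited above is assumed.

## 2. Stabilization of $\mathcal C_{1,\sigma}$ with $\sigma\ne0$

### 2.1. Main result

Given $N\ge1$ and $\eta\in(0,1)$, define the weights

$$
p_1=1,\qquad p_k=1-\eta\quad(2\le k\le N),\qquad p_k=0\quad(k>N).
$$

For $\sigma\in\mathbb R$, let $P_\sigma\psi=\sum_k p_k\langle\psi,\phi_{k,\sigma}\rangle\phi_{k,\sigma}$, and set

$$
W_\sigma(\psi)=\langle P_\sigma\psi,\psi\rangle
=(1-\eta)\sum_{k=1}^N|\langle\psi,\phi_{k,\sigma}\rangle|^2+\eta\,|\langle\psi,\phi_{1,\sigma}\rangle|^2, \tag{4}
$$

$$
w_\sigma(\psi)=\operatorname{Im}\langle P_\sigma\psi,x\psi\rangle. \tag{5}
$$

Both are real quadratic forms in the finitely many numbers $\langle\psi,\phi_{k,\sigma}\rangle$ and $\langle\psi,x\phi_{k,\sigma}\rangle$, $k\le N$. Hence they are weakly continuous on $L^2$ and Lipschitz on bounded sets. In particular, Proposition 1 applies to $U=\sigma+w_\sigma$. The Lyapunov function of [5] is $1-W_\sigma$.

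**Theorem 3.** *Let $\sigma\ne0$, and let $\Psi_0\in\mathbb S\cap D$ satisfy $W_\sigma(\Psi_0)>1-\eta$. Then the strong solution of (1) with $u=\sigma+w_\sigma(\Psi)$ satisfies*

$$
\limsup_{t\to+\infty}\ \operatorname{dist}_{L^2}(\Psi(t),\mathcal C_{1,\sigma})\le\sqrt{2\eta}. \tag{6}
$$

In Theorem 2 we may assume $\epsilon\le1$, and we do so from now on. By (2), for any $\sigma\in\mathbb R$ we can choose $\eta$ and $N$ with

$$
\eta=\frac{\epsilon^2}{4},\qquad \lambda_{N+1,\sigma}\ge\Big(\frac{2\Gamma^2}{\eta\gamma^2}\Big)^{1/s}. \tag{7}
$$

**Corollary 4.** *For $\sigma\ne0$, Theorem 2 holds with $v=w_\sigma$ and the choice (7).*

### 2.2. Preliminaries

In this subsection $\sigma\neq0$ is fixed. We write $\lambda_k,\phi_k$ for $\lambda_{k,\sigma},\phi_{k,\sigma}$, and set $x_{jk}=\langle x\phi_j,\phi_k\rangle$. These numbers are real and symmetric in $j,k$.

#### 2.2.1. Eigenvectors of $A_\sigma$

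**Proposition 5.** *If $j\ne k$, then $x_{jk}\ne0$.*

*Proof.* For now let $j,k$ be arbitrary. The eigenvalue equation reads

$$
\tfrac12\phi_k''=-(\lambda_k+\sigma x)\phi_k. \tag{8}
$$

The function $x\phi_j$ belongs to $D$, and $A_\sigma(x\phi_j)=\lambda_jx\phi_j-\phi_j'$. Taking the product with $\phi_k$ gives

$$
\int_I\phi_j'\phi_k=(\lambda_j-\lambda_k)x_{jk}. \tag{9}
$$

By (8),

$$
\tfrac12(\phi_j'\phi_k')'=-\sigma x(\phi_j\phi_k)'-\lambda_j\phi_j\phi_k'-\lambda_k\phi_j'\phi_k. \tag{10}
$$

Integrate (10) over $I$, integrate the first two terms on the right by parts, and use (9). This yields

$$
\tfrac12\Big[\phi_j'\phi_k'\Big]_{-1/2}^{1/2}=\sigma\,\delta_{jk}+(\lambda_j-\lambda_k)^2x_{jk}. \tag{11}
$$

Suppose $\sigma>0$. The case $j=k$ of (11) shows that $|\phi_k'(1/2)|>|\phi_k'(-1/2)|$ for every $k$. Multiplying two of these inequalities gives $|\phi_j'\phi_k'|(1/2)>|\phi_j'\phi_k'|(-1/2)$. If $\sigma<0$, all these inequalities are reversed. In both cases the left side of (11) is nonzero, so $x_{jk}\ne0$ for $j\neq k$. $\square$

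#### 2.2.2. Free trajectories on which the feedback vanishes

**Proposition 6.** *Let $\xi\in L^2$ satisfy $\langle\xi,\phi_1\rangle\ne0$ and $w_\sigma(e^{-itA_\sigma}\xi)=0$ for all $t\ge0$. Then $\xi\in\mathbb C\phi_1$.*

*Proof.* Put $c_k=\langle\xi,\phi_k\rangle$. Expanding (5) in the eigenbasis gives

$$
0=2i\,w_\sigma(e^{-itA_\sigma}\xi)=\sum_{j,k\ge1}(p_j-p_k)\,x_{jk}\,c_j\overline{c_k}\;e^{i(\lambda_k-\lambda_j)t}. \tag{12}
$$

The series converges absolutely. Indeed, only terms with $\min(j,k)\le N$ contribute, and $\sum_k|x_{jk}c_k|\le\|x\phi_j\|\,\|\xi\|$ for each $j$.

Assume that $\xi\notin\mathbb C\phi_1$. Then there is $K\ge2$ such that

$$
c_K\ne0,\qquad\text{and}\qquad c_k=0\ \text{ whenever }\ 0<\lambda_k-\lambda_K\le\lambda_N-\lambda_1. \tag{13}
$$

If only finitely many $c_k$ are nonzero, take for $K$ the index of the last one. Otherwise, any sufficiently large $K$ with $c_K\ne0$ works, since $\lambda_{K+1}-\lambda_K\to+\infty$ by (2).

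Let $\omega=\lambda_K-\lambda_1>0$, and consider a nonzero term of (12) with frequency $\lambda_k-\lambda_j=\omega$. Then $j<k$ and $p_j\ne p_k$, so $j\le N$. Therefore

$$
\lambda_k-\lambda_K=\lambda_j-\lambda_1\in[0,\lambda_N-\lambda_1].
$$

Since $c_k\ne0$, (13) forces $k=K$, and then $j=1$.

Now multiply (12) by $e^{-i\omega t}$, average over $[0,T]$, and let $T\to+\infty$. By absolute convergence the limit can be taken term by term, and only the frequency $\omega$ survives:

$$
(p_1-p_K)\,x_{1K}\,c_1\overline{c_K}=0 .
$$

But $p_K<p_1$, $c_1\overline{c_K}\ne0$, and $x_{1K}\ne0$ by Proposition 5. This is a contradiction. $\square$

### 2.3. Proof of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Let $f(t)=w_\sigma(\Psi(t))$, so that $\partial_t\Psi=-iA_\sigma\Psi+ifx\Psi$. The number $\langle P_\sigma\Psi,A_\sigma\Psi\rangle=\sum_kp_k\lambda_{k,\sigma}|\langle\Psi,\phi_{k,\sigma}\rangle|^2$ is real, so

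$$
\frac{d}{dt}W_\sigma(\Psi)=2\operatorname{Re}\langle P_\sigma\Psi,\partial_t\Psi\rangle=2f^2. \tag{14}
$$

Since $W_\sigma\le1$ on $\mathbb S$, it follows that $f\in L^2(\mathbb R_+)$ and that $W_\sigma(\Psi(t))$ tends to a limit $\ell\ge W_\sigma(\Psi_0)>1-\eta$.

Let $t_n\to+\infty$ be such that $\Psi(t_n)\rightharpoonup\xi$ weakly in $L^2$. For fixed $t\ge0$, Duhamel's formula gives

$$
\|\Psi(t_n+t)-e^{-itA_\sigma}\Psi(t_n)\|\le\int_{t_n}^{t_n+t}|f|\le\sqrt t\;\|f\|_{L^2(t_n,+\infty)}\longrightarrow0 .
$$

Thus $\Psi(t_n+t)\rightharpoonup e^{-itA_\sigma}\xi$, and $f(t_n+t)\to w_\sigma(e^{-itA_\sigma}\xi)$ by weak continuity. By Fatou's lemma,

$$
\int_0^{\infty}w_\sigma(e^{-itA_\sigma}\xi)^2\,dt\le\liminf_{n\to\infty}\int_{t_n}^\infty f^2=0 .
$$

The integrand on the left is continuous, so it vanishes for all $t\ge0$.

We also have $\|\xi\|\le1$ and $W_\sigma(\xi)=\ell>1-\eta$, so (4) shows that $\langle\xi,\phi_{1,\sigma}\rangle\ne0$. By Proposition 6, $\xi\in\mathbb C\phi_{1,\sigma}$. Hence $|\langle\xi,\phi_{1,\sigma}\rangle|^2=W_\sigma(\xi)=\ell$.

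Every sequence of times tending to $+\infty$ has a subsequence along which $\Psi$ converges weakly. Therefore $|\langle\Psi(t),\phi_{1,\sigma}\rangle|^2\to\ell>1-\eta$. This gives (6), because every $\psi\in\mathbb S$ satisfies

$$
\operatorname{dist}_{L^2}(\psi,\mathcal C_{1,\sigma})^2=2-2|\langle\psi,\phi_{1,\sigma}\rangle|\le2\big(1-|\langle\psi,\phi_{1,\sigma}\rangle|^2\big).\qquad\square
$$

*Proof of Corollary 4.* By (3) and (7),

$$
\sum_{k>N}|\langle\Psi_0,\phi_{k,\sigma}\rangle|^2\le\Gamma^2\lambda_{N+1,\sigma}^{-s}\le\frac{\eta\gamma^2}{2}.
$$

Hence, by (4),

$$
W_\sigma(\Psi_0)>(1-\eta)\Big(1-\frac{\eta\gamma^2}{2}\Big)+\eta\gamma^2\ge1-\eta+\frac{\eta\gamma^2}{2}. \tag{15}
$$

So Theorem 3 applies, and $\sqrt{2\eta}<\epsilon$. $\square$

The derivation of (15) did not use $\sigma\ne0$.

## 3. Stabilization of $\mathcal C_{1,0}$

### 3.1. Main result

Choose $\eta$ and $N$ by (7) with $\sigma=0$, and set

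$$
\tau=\frac{\eta\gamma^2}{4N}.
$$

Below, $W_0$, $W_\tau$ and $w_\tau$ are all built with these values of $\eta$ and $N$.

**Theorem 7.** *For $\sigma=0$, Theorem 2 holds with $v=\tau+w_\tau$.*

### 3.2. Preliminaries

The signs of the eigenfunctions affect neither $P_\tau$ nor $\mathcal C_{1,\tau}$. We fix them so that $a_k:=\langle\phi_{k,\tau},\phi_{k,0}\rangle\in[0,1]$.

**Lemma 8.** *For every $k\ge1$, $\|\phi_{k,\tau}-\phi_{k,0}\|\le\tau$.*

*Proof.* By (2), the function

$$
(A_0-\lambda_{k,0})\phi_{k,\tau}=(\lambda_{k,\tau}-\lambda_{k,0}+\tau x)\phi_{k,\tau}
$$

has norm at most $\tau$. Expand it in the basis $(\phi_{j,0})_{j\ge1}$. Distinct eigenvalues of $A_0$ differ by more than $2$, so $4(1-a_k^2)\le\tau^2$. Thus

$$
\|\phi_{k,\tau}-\phi_{k,0}\|^2=2(1-a_k)\le2(1-a_k^2)\le\tau^2.\qquad\square
$$

### 3.3. Proof of Theorem 7

Let $\Psi_0\in\mathbb S\cap D$ satisfy (3) with $\sigma=0$. By Lemma 8, the numbers $|\langle\Psi_0,\phi_{k,\tau}\rangle|^2$ and $|\langle\Psi_0,\phi_{k,0}\rangle|^2$ differ by at most $2\tau$. Together with (15), this gives

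$$
W_\tau(\Psi_0)\ge W_0(\Psi_0)-2N\tau>1-\eta .
$$

The control $u=\tau+w_\tau(\Psi)$ is that of Theorem 3 for the field $\tau\ne0$. So the closed-loop system has a unique strong solution, and (6) and Lemma 8 yield

$$
\limsup_{t\to+\infty}\ \operatorname{dist}_{L^2}(\Psi(t),\mathcal C_{1,0})\le\sqrt{2\eta}+\tau\le\frac{\epsilon}{\sqrt2}+\frac{\epsilon^2}{16}<\epsilon. \tag{16}
$$

This proves Theorem 7 and completes the proof of Theorem 2. $\square$

The two remarks below are not needed for Theorem 2.

**Remark 1 (a field that vanishes at the target).** The implicit law used in [5] for $\sigma=0$ vanishes on $\mathcal C_{1,0}$. A cutoff gives ours the same property. Let $\chi$ be a Lipschitz function equal to $1$ on $(-\infty,1-\eta^2]$ and to $0$ on $[1-\eta^2/2,+\infty)$, and take

$$
u=\chi(W_\tau(\Psi))\,\big(\tau+w_\tau(\Psi)\big).
$$

Proposition 1 still applies. On $\mathcal C_{1,0}$ we have $W_\tau\ge a_1^2\ge1-\tau^2/4>1-\eta^2/2$, so this law vanishes on a neighborhood of $\mathcal C_{1,0}$.

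If $W_\tau(\Psi(t))<1-\eta^2$ for all $t$, the trajectory is that of Theorem 7. Otherwise $W_\tau(\Psi(t_0))\ge1-\eta^2$ for some $t_0$. This inequality persists for $t\ge t_0$, because (14) holds whenever $W_\tau(\Psi)<1-\eta^2$. By (4), it implies $|\langle\Psi(t),\phi_{1,\tau}\rangle|^2\ge1-\eta$. So (16) holds in both cases.

**Remark 2 (excited states).** Theorem 2 also holds with $\phi_{m,\sigma}$ and $\mathcal C_{m,\sigma}$ in place of $\phi_{1,\sigma}$ and $\mathcal C_{1,\sigma}$. Take $N\ge m$ and $p_m=1$. As is customary in finite dimension [9], choose the other weights $p_k$, $k\le N$, pairwise distinct; here we take them in $[1-\eta-\eta\gamma^2/4,\,1-\eta]$.

In Proposition 6, assume $c_m\neq0$, and let $L=\min\{k:c_k\ne0\}\le m$ play the role of the index $1$. Since $p_L\ne p_K$ for every $K>L$, the same proof gives $\xi\in\mathbb C\phi_L$, and hence $L=m$. The margin $\eta\gamma^2/2$ in (15) becomes $\eta\gamma^2/4$, so $\tau$ must be halved. The rest of the proof is unchanged.

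## 4. Appendix: proof of Proposition 1

Equip $D$ with the norm $\|\psi\|_D=\|A_0\psi\|$, which is equivalent to the $H^2$ norm. Then $e^{-itA_0}$ is a strongly continuous group of isometries of $D$, and multiplication by $x$ is bounded on $D$. Hence $F(\psi)=iU(\psi)x\psi$ maps $D$ into $D$ and is Lipschitz on bounded subsets of $D$.

A function $\Psi\in C^0([0,T],D)$ is a strong solution on $[0,T]$ if and only if

$$
\Psi(t)=e^{-itA_0}\Psi_0+\int_0^te^{-i(t-r)A_0}F(\Psi(r))\,dr. \tag{17}
$$

If $\|\Psi_0\|_D\le R$, the right side defines a contraction of the closed ball of radius $2R$ in $C^0([0,T],D)$, for some $T=T(R)>0$. This gives a unique maximal solution, which is global unless $\|\Psi(t)\|_D$ blows up in finite time.

Since $U$ is real valued, $\frac{d}{dt}\|\Psi\|^2=2\operatorname{Re}\langle\partial_t\Psi,\Psi\rangle=0$. So $\Psi$ stays in $\mathbb S$, where $U$ is bounded. It follows that $\|F(\Psi)\|_D\le C\|\Psi\|_D$ along the solution. By (17) and Gronwall's lemma, $\|\Psi(t)\|_D\le e^{Ct}\|\Psi_0\|_D$, which rules out blow-up. $\square$
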